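\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{On Kempe Chains and Counting DP-Colorings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,m)$ is the analogue of the chromatic polynomial $P(G,m)$ for DP-coloring. Kaul and Mudrock proved that $P_{DP}(G,m)<P(G,m)$ for all large $m$ whenever $G$ has even girth, and that graphs with this property exist for every girth. We give one short proof of both statements. It transposes two colors on a single edge and switches a single Kempe chain, and it needs no inclusion-exclusion, no random cover, and no property of the chromatic polynomial beyond its definition. The same proof yields the extension by Dong and Yang to graphs in which the shortest cycle through some edge is even. We also give a short proof of two results of Mudrock and Thomason that strengthen the asymptotic theorems of Kaul and Mudrock on $P(G,m)-P_{DP}(G,m)$ and on $K_p\vee G$.
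\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple, and undefined terms are as in West~\cite{W01}. We let $\N$ be the set of positive integers and $[m]=\{1,\ldots,m\}$. The graph obtained from $G$ by deleting an edge $e$ is $G-e$, and the join of $G$ and $G'$ is $G\vee G'$.

\subsection{The Chromatic Polynomial and the List Color Function}

The \emph{chromatic polynomial} $P(G,m)$ counts the proper colorings of $G$ with colors from $[m]$. Suppose instead that each vertex must take its color from its own list of $m$ colors. The least number of proper colorings, over all choices of the lists, is the \emph{list color function} $P_\ell(G,m)$ of Kostochka and Sidorenko~\cite{KS92}. Donner~\cite{D92} proved that $P_\ell(G,m)=P(G,m)$ once $m$ is large, and Wang, Qian, and Yan~\cite{WQ17} showed that a number of colors linear in $|E(G)|$ is enough.

\subsection{DP-Coloring and the DP Color Function}

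DP-coloring, due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}, lets each edge decide which pairs of colors conflict. An \emph{$m$-fold cover} of $G$ is a pair $\cH=(L,H)$, where $H$ is a graph whose vertex set is partitioned into cliques $L(v)$ of size $m$, one for each $v\in V(G)$. For $u\neq v$, the edges between $L(u)$ and $L(v)$, called \emph{cross-edges}, form a matching, which is empty unless $uv\in E(G)$. We always name the vertices so that $L(v)=\{(v,j):j\in[m]\}$.

An \emph{$\cH$-coloring} is an independent set of $H$ with one vertex in each $L(v)$. We identify it with the function $f:V(G)\to[m]$ for which it equals $\{(v,f(v)):v\in V(G)\}$. Let $P_{DP}(G,\cH)$ be the number of $\cH$-colorings. The \emph{DP color function} $P_{DP}(G,m)$, defined by Kaul and Mudrock~\cite{KM21}, is the least value of $P_{DP}(G,\cH)$ over all $m$-fold covers.

The \emph{canonical cover} $\cH_0$ has the cross-edges $(u,j)(v,j)$ for all $uv\in E(G)$ and $j\in[m]$. Its colorings are the proper $m$-colorings of $G$, so $P_{DP}(G,m)\le P(G,m)$. The main theorem of~\cite{KM21} is that, unlike for list coloring, this inequality can remain strict however large $m$ is.

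\begin{thm}[\cite{KM21}]\label{thm: girth}
(i) If $G$ has even girth, then $P_{DP}(G,m)<P(G,m)$ for all sufficiently large $m$. \\
(ii) For each $g\ge 3$, some connected graph $G$ of girth $g$ satisfies $P_{DP}(G,m)<P(G,m)$ for all sufficiently large $m$.
\end{thm}

Dong and Yang found a common generalization of the two parts.

\begin{thm}[\cite{DY22}]\label{thm: edge}
Suppose $G$ has an edge $e$ such that a shortest cycle through $e$ has even length. Then $P_{DP}(G,m)<P(G,m)$ for all sufficiently large $m$.
\end{thm}

The earlier proofs known to us rest on alternating sums over sets of edges. In~\cite{KM21}, part (i) is obtained by averaging over random covers and comparing the result with the coefficients of $P(G,m)$ given by Whitney's Broken Circuit Theorem~\cite{W32}. Part (ii) takes a second argument, which combines a criterion involving $P(G-e,m)$ with the formula for the chromatic polynomial of a clique-sum. Dong and Yang verify that criterion by deletion-contraction and Whitney's subgraph expansion. Zhang and Dong~\cite{ZD23} and Kaul, Mudrock, Sharma, and Ullyot~\cite{KMSU26} apply inclusion-exclusion to covers. They obtain further results that we do not reprove: a version for sets of edges, and the leading term of $P(G,m)-P_{DP}(G,m)$ when the girth is even.

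\subsection{Outline of Results and an Open Question}

In Section~\ref{girth} we prove Theorems~\ref{thm: girth} and~\ref{thm: edge} directly from the definitions. We build a cover that loses some proper colorings and gains some improper ones, and we pair off most of these by a Kempe switch. Among those left over, a lost coloring can have two colors alternating on a shortest path between the ends of $e$, while a gained coloring needs a longer such path. This makes the gained colorings rarer by a factor of order $m$.

Two ingredients have earlier sources. Altering the canonical cover on just one edge is an idea from~\cite{KM21}, where a cyclic shift of all the colors is used. The switch goes back to Kempe~\cite{K79}, and we use it as Csikv\'{a}ri and Lin~\cite[Theorem~1.1]{CL17} do in proving a correlation inequality for colorings of bipartite graphs. What we add is the transposition cover, which turns the theorem into exactly the comparison that the switch makes, and a count of the unpaired colorings, which removes the need for bipartiteness. Section~\ref{bounds} then extracts explicit ranges of $m$ from the proof.

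Kaul and Mudrock proved two other asymptotic results for an $n$-vertex graph $G$. The difference $P(G,m)-P_{DP}(G,m)$ is $O(m^{n-2})$; and if it is $O(m^{n-3})$, then for some $p$ we have $P_{DP}(K_p\vee G,m)=P(K_p\vee G,m)$ for all large $m$. Mudrock and Thomason~\cite{MT21} showed that the difference is always $O(m^{n-3})$ and that $p=1$ always works. In Section~\ref{join}, which is independent of Section~\ref{girth}, we derive both of their statements from one lemma, in the following explicit form.

\begin{thm}\label{thm: join}
Suppose $G$ has $n$ vertices and $s$ edges, and $m\in\N$. \\
(i) $P(G,m)-P_{DP}(G,m)\le s\binom{s}{2}m^{n-3}$. \\
(ii) If some vertex of $G$ is adjacent to all the others and $m\ge\binom{s}{2}$, then $P_{DP}(G,m)=P(G,m)$.
\end{thm}

The corresponding result for lists~\cite{WQ17} suggests the following.

\begin{ques}
Can $\binom{s}{2}$ in Theorem~\ref{thm: join}(ii) be replaced by a linear function of $s$?
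\end{ques}

\section{Girth Parity} \label{girth}

We restate Theorem~\ref{thm: edge} and prove it.

\begin{customthm}{\bf \ref{thm: edge}}
Suppose $G$ has an edge $e$ such that a shortest cycle through $e$ has even length. Then $P_{DP}(G,m)<P(G,m)$ for all sufficiently large $m$.
\end{customthm}

\begin{proof}
Let $e=uv$, let $k$ be the length of a shortest cycle through $e$, and let $n=|V(G)|$ and $m\ge2$. Write $C_{ij}$ for the set of proper $m$-colorings $f$ of $G-e$ with $f(u)=i$ and $f(v)=j$.

Form $\cH$ from $\cH_0$ by replacing the edges $(u,1)(v,1)$ and $(u,2)(v,2)$ with $(u,1)(v,2)$ and $(u,2)(v,1)$. This loses the colorings in $C_{12}\cup C_{21}$ and gains those in $C_{11}\cup C_{22}$. By the symmetry of the colors $1$ and $2$,
$$P(G,m)-P_{DP}(G,\cH)=2\left(|C_{12}|-|C_{11}|\right).$$

Call $f\in C_{11}\cup C_{12}$ \emph{linked} if some $u,v$-path in $G-e$ uses only the colors $1$ and $2$. If $f$ is not linked, interchange $1$ and $2$ on the component containing $v$ of the subgraph of $G-e$ induced by $f^{-1}(\{1,2\})$. The coloring stays proper and unlinked, $u$ keeps its color, and $v$ changes color. This operation is its own inverse, so $C_{11}$ and $C_{12}$ have equally many unlinked members. Writing $A$ and $B$ for the sets of linked members of $C_{12}$ and $C_{11}$ respectively, we get
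\begin{equation}\label{eq: switch}
P(G,m)-P_{DP}(G,\cH)=2\left(|A|-|B|\right).
\end{equation}

Now let $m>n$. A shortest $u,v$-path in $G-e$ is an induced path of $G-e$ with $k$ vertices. Color it $1,2,\ldots,1,2$ starting at $u$, and give the other $n-k$ vertices distinct colors from $\{3,\ldots,m\}$. Each such coloring is in $A$, so $|A|\ge(m-n)^{n-k}$.

A coloring in $B$ has a $u,v$-path in $G-e$ colored $1,2,\ldots,2,1$. This path has an odd number of vertices, and therefore at least $k+1$. So some $k+1$ vertices have colors in $\{1,2\}$, and $|B|\le\binom{n}{k+1}2^{k+1}m^{n-k-1}$.

Hence $|A|>|B|$ for large $m$, and~\eqref{eq: switch} gives $P_{DP}(G,m)\le P_{DP}(G,\cH)<P(G,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: girth}]
For (i), apply Theorem~\ref{thm: edge} to an edge of a shortest cycle. For (ii), let $G$ consist of a $g$-cycle and a $2g$-cycle with one common vertex, and apply Theorem~\ref{thm: edge} to an edge of the $2g$-cycle.
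\end{proof}

\subsection{Explicit Ranges for the Number of Colors} \label{bounds}

The proof of the main theorem is now complete. We record what else follows from~\eqref{eq: switch}, which holds for every edge $e$ and every $m\ge2$. Part (i) of the next result is from~\cite{KM21}. Part (ii) is the situation, considered in~\cite{CL17}, in which parity forces $B$ to be empty.

\begin{pro}
We have $P_{DP}(G,m)<P(G,m)$ in each of the following cases. \\
(i) $G$ is the union of a graph $G'$ and an even cycle $C$ that have just one edge and its two ends in common, and $m\ge\chi(G')$. \\
(ii) $G$ is bipartite and contains a cycle, and $m\ge2$.
\end{pro}

\begin{proof}
By~\eqref{eq: switch}, it is enough to choose $e=uv$ so that $B=\emptyset$ and $A\neq\emptyset$.

For (i), take $e\in E(C)\setminus E(G')$. Every $u,v$-path in $G-e$ contains all the vertices of $C$. So a linked coloring alternates $1$ and $2$ along $C-e$, and $B=\emptyset$. This alternating coloring of $C-e$ extends to a member of $A$, since we may permute the colors in a proper $m$-coloring of $G'$.

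For (ii), take $e$ on a cycle. Every $u,v$-path has an even number of vertices, so $B=\emptyset$. A proper $2$-coloring of $G$ that gives $u$ the color $1$ lies in $A$.
\end{proof}

In general, a standard sum over paths gives a range of $m$ that does not depend on the number of vertices.

\begin{pro}
Suppose $G$ has maximum degree $\Delta$, and a shortest cycle through some edge $e$ has even length $k$. Then $P_{DP}(G,m)<P(G,m)$ whenever $m>\Delta^{k-1}+2(k+1)\Delta$.
\end{pro}

\begin{proof}
Let $f$ be a uniformly random proper $m$-coloring of $G-e$. Given the colors of all vertices but $z$, the color $f(z)$ is uniform on a set of size between $m-\Delta$ and $m$. So, given the colors on any set $W$ of vertices with $z\notin W$, the probability that $f(z)=c$ is at most $1/(m-\Delta)$. If no neighbor of $z$ in $W$ has color $c$, then applying this bound to the other neighbors of $z$ shows that the probability is at least
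$$\frac1m\left(1-\frac{\Delta}{m-\Delta}\right)=\frac{1-2\Delta/m}{m-\Delta}.$$
We expose colors one vertex at a time along a $u,v$-path in $G-e$. We use a shortest path for $A$, and for $B$ we use each of the at most $\Delta^{j-2}$ paths with $j$ vertices, for every $j>k$. This gives
$$\Pr[A]\ge\frac{(1-2\Delta/m)^k}{(m-\Delta)^k},\qquad
\Pr[B]\le\sum_{j>k}\frac{\Delta^{j-2}}{(m-\Delta)^j}=\frac{\Delta^{k-1}}{(m-2\Delta)(m-\Delta)^k}.$$
By Bernoulli's inequality, $(m-2\Delta)(1-2\Delta/m)^k\ge m-2(k+1)\Delta>\Delta^{k-1}$. Thus $|A|>|B|$, and~\eqref{eq: switch} applies.
\end{proof}

\section{Asymptotics and the DP Color Function of $K_p\vee G$} \label{join}

Adding cross-edges never creates a coloring, so the minimum defining $P_{DP}(G,m)$ is attained by a \emph{full} cover, in which the matching over each edge of $G$ is perfect. For a cover $\cH$, let $x(\cH)$ be the number of cross-edges $(u,a)(v,b)$ with $a\neq b$, and let $t(\cH)$ be the number of triangles made of cross-edges. The parameter $x(\cH)$, and the idea of weighing it against triangles, are from~\cite{MT21}. We avoid the analysis there of edge sets of each size by changing one matching at a time.

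\begin{lem}\label{lem: triangles}
If $G$ has $n$ vertices and $s$ edges, and $\cH$ is a full $m$-fold cover of $G$, then
$$P_{DP}(G,\cH)\ge P(G,m)+\bigl(t(\cH_0)-t(\cH)\bigr)m^{n-3}-\binom{s}{2}x(\cH)\,m^{n-4}.$$
\end{lem}

\begin{proof}
Pass from $\cH_0$ to $\cH$ by replacing the matchings over the edges of $G$ one at a time, and follow the quantity $\Phi=P_{DP}(G,\cdot)+t(\cdot)\,m^{n-3}$. Consider the step at which the matching over $e=uv$ becomes $\{(u,a)(v,\sigma(a)):a\in[m]\}$. Let $\cH'$ be the current cover with the matching over $e$ removed. In $\cH'$, let $N(a,b)$ count the colorings containing $(u,a)$ and $(v,b)$, and let $\tau(a,b)$ count the common neighbors of these two vertices. Put $\psi(a,b)=N(a,b)-\tau(a,b)m^{n-3}$. Inserting the edge $(u,a)(v,b)$ destroys $N(a,b)$ colorings and creates $\tau(a,b)$ triangles. So the step changes $\Phi$ by
\begin{equation}\label{eq: step}
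\sum_{a\,:\,\sigma(a)\neq a}\bigl(\psi(a,a)-\psi(a,\sigma(a))\bigr).
\end{equation}

To estimate $\psi(a,b)$, color $u$ with $a$ and $v$ with $b$, and color the other vertices independently and uniformly from $[m]$. Each of the $s-1$ edges of $G-e$ has a conflict with probability $1/m$. The conflicts on two edges are independent events unless the edges are $uz$ and $vz$ for some $z$, since otherwise one of the edges has a randomly colored end that is not on the other. The events for $uz$ and $vz$ coincide if $(u,a)$ and $(v,b)$ have a common neighbor in $L(z)$, and they are disjoint if not. Discarding these repeats leaves $r=s-1-\tau(a,b)$ events, any two of which occur together with probability at most $1/m^2$. The first two Bonferroni inequalities give
$$1-\frac rm\le\frac{N(a,b)}{m^{n-2}}\le1-\frac rm+\binom{s}{2}\frac1{m^2}.$$
So every $\psi(a,b)$ lies between $m^{n-2}-(s-1)m^{n-3}$ and that number plus $\binom{s}{2}m^{n-4}$. Each term of~\eqref{eq: step} is therefore at least $-\binom{s}{2}m^{n-4}$. Over all the steps there are $x(\cH)$ terms, which proves the lemma.
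\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: join}]
Let $\cH$ be a full $m$-fold cover with $P_{DP}(G,\cH)=P_{DP}(G,m)$. Over each triangle of $G$ lie at most $m$ triangles of $\cH$, and exactly $m$ triangles of $\cH_0$. Thus $t(\cH_0)\ge t(\cH)$. Since $x(\cH)\le sm$, Lemma~\ref{lem: triangles} gives (i).

For (ii), let $w$ be adjacent to every other vertex. Name the vertices of each $L(v)$ with $v\neq w$ so that $(v,j)$ is adjacent to $(w,j)$ for all $j$. For an edge $uv$ of $G-w$, the triangles of $\cH$ over $uvw$ then correspond to the cross-edges of the form $(u,j)(v,j)$. Summing over these edges $uv$ gives $t(\cH_0)-t(\cH)\ge x(\cH)$. By Lemma~\ref{lem: triangles},
$$P_{DP}(G,m)-P(G,m)\ge x(\cH)\left(m-\binom{s}{2}\right)m^{n-4}\ge0.$$
The reverse inequality always holds, so (ii) follows.
\end{proof}

Part (ii) applies to $K_p\vee G$ for every graph $G$ and every $p\ge1$.

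\end{document}
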